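# Exact Rates for Laplacian Regularization on Neighborhood Graphs over Sobolev Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the worst-case risk of optimally tuned Laplacian smoothing on a neighborhood graph, up to constants, for every integer order of Sobolev smoothness and every dimension. Over $H^1$, the penalty $f^\top Lf$ has exact rate $(\log n/n)^{4/(3d)}$ for all $d\ge4$, so it is minimax optimal only when $d\le3$. For $s\ge2$, the penalty $f^\top L^sf$ is minimax optimal over $H_0^s$ if and only if $d\le6$, and its exact rate for $d\ge7$ is $n^{-4s/(4s+3d-6)}$. A sufficiently high power of $L$ attains the minimax rate for every $s$ and $d$. The same statements hold for $H^s$ on a closed manifold, with $d$ replaced by the intrinsic dimension. On a smooth domain of dimension $d\ge2$, the boundary condition cannot be dropped. These results answer two questions of Green, Balakrishnan and Tibshirani (2021).

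## 1 Introduction

Let $X_1,\dots,X_n$ be independent draws from a distribution $P$ on $\mathcal X\subseteq\mathbb R^d$, and suppose we observe
$$Y_i=f_0(X_i)+\varepsilon_i,$$
where the $\varepsilon_i$ are i.i.d. $N(0,1)$ and independent of the design. Let $L$ be the Laplacian of the radius-$r$ neighborhood graph on the design points. *Laplacian smoothing with power $t$* is the estimator
$$\hat f=\operatorname*{argmin}_{f\in\mathbb R^n}\ \sum_{i=1}^n(Y_i-f_i)^2+\rho\, f^\top L^tf=(I+\rho L^t)^{-1}Y. \tag{1}$$
The case $t=1$ is the usual one (Smola and Kondor, 2003).

Green et al. (2021) proved that, for $t=1$, the in-sample squared error over $H^1(\mathcal X)$ has the minimax order $n^{-2/(2+d)}$ when $d\le3$. For $d\ge4$ they obtained the larger bound $(\log n/n)^{4/(3d)}$. They left open whether the loss in high dimension is real, a question that goes back to Sadhanala et al. (2016) for grids. They also proposed taking $t=s$, in the hope of attaining the minimax rate $n^{-2s/(2s+d)}$ over $H^s$. Later work has gone in two directions.

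- *The penalized estimator.* García Trillos, Murray and Thorpe (2022) analyze (1) for integer $t$ on the torus. For $C^\infty$ regression functions and densities they obtain squared error $(\log n/n)^{2t/(d+4t)}$, whose exponent is always below $1/2$.
- *Projection estimators.* Green et al. (2023) project $Y$ onto low eigenvectors of $L$. This is minimax optimal on flat domains, under zero boundary conditions when $s\ge2$, and on manifolds when $s\le3$. Rosa and Rousseau (2024) treat Hölder classes of every order on manifolds, up to logarithmic factors.

The second line of work concerns different estimators, and neither line shows when (1) fails to be optimal. We therefore ask:

> For each smoothness and dimension, what is the best rate that (1) can achieve, over all radii $r$ and all penalty levels $\rho$?

## 2 Summary of Results

**Exact Rates.** Theorem 1 answers this question for every $t\ge s$. Table 1 shows the case $t=s$.

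| Smoothness | Dimension | Exact rate | Minimax? | New here |
|---|---|---|---|---|
| $s=1$ | $d\le3$ | $n^{-2/(2+d)}$ | yes | (known) |
| $s=1$ | $d\ge4$ | $(\log n/n)^{4/(3d)}$ | no | lower bound |
| $s\ge2$ | $d\le6$ | $n^{-2s/(2s+d)}$ | yes | upper bound |
| $s\ge2$ | $d\ge7$ | $n^{-4s/(4s+3d-6)}$ | no | both bounds |

*Table 1: Worst-case risk of optimally tuned Laplacian smoothing with $t=s$.*

The critical dimension six does not depend on $s$. It comes from a conflict in the choice of $r$. The spectrum of $L$ is bounded, so a large radius lets some high-frequency noise through. A small radius makes even a linear function rough with respect to the random graph. A larger power $t$ eases the first constraint and restores optimality.

**Notation.** We write $\langle u,v\rangle_n=n^{-1}\sum_iu_iv_i$, with norm $\|\cdot\|_n$, and identify a function with its vector of values at the design points. The inner product and norm of $L^2(P)$ carry the subscript $P$. Positive constants $C,c,\dots$ may depend on $\mathcal X,P,K,s,t$, and also on the Sobolev radius $M$ unless $M$ is displayed. The sample size is always assumed sufficiently large.

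## 3 Background

**Neighborhood Graph Laplacians.** The edge weights are $W_{ij}=K(|X_i-X_j|/r)$, and $L=\operatorname{diag}(W\mathbf 1)-W$. We assume:

**(K1)** $K$ is nonincreasing, vanishes on $(1,\infty)$, and $0<K(1)\le K(0)<\infty$.

Put $w(x,y)=r^{-d-2}K(|x-y|/r)$ and $w_{ij}=w(X_i,X_j)$. The rescaled Laplacian and its energy are
$$(\mathsf Lv)_i=\frac1{n-1}\sum_{j\ne i}w_{ij}(v_i-v_j),\qquad \mathcal E_n(v)=\langle v,\mathsf Lv\rangle_n .$$
The eigenvalues of $\mathsf L$ are $0=\lambda_1\le\dots\le\lambda_n$. The population counterparts are
$$\mathcal Lg(x)=\int w(x,y)\big(g(x)-g(y)\big)\,dP(y),\qquad \mathcal E(g)=\langle g,\mathcal Lg\rangle_P .$$
We parametrize $\rho$ by the *bandwidth* $h$, defined by $h^2=\rho^{1/t}(n-1)r^{d+2}$. Thus $\hat f=SY$, where $S=(I+(h^2\mathsf L)^t)^{-1}$.

**Sobolev Spaces.** Fix $M>0$ and an integer $s\ge1$. Let $\mathcal F_1$ be the ball of radius $M$ in $H^1(\mathcal X)$. For $s\ge2$, let $\mathcal F_s$ be the ball of radius $M$ in $H_0^s(\mathcal X)$, the closure of $C_c^\infty(\mathcal X)$ in $H^s(\mathcal X)$. This is the boundary condition of Green et al. (2023). Almost surely, values at the design points do not depend on the choice of representative.

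**Minimax Rates.** Our assumptions on the design are as follows.

**(P1)** $\mathcal X$ is bounded, open and connected, with Lipschitz boundary.

**(P2)** $P$ has a density $p$ with $0<p_{\min}\le p\le p_{\max}<\infty$ on $\mathcal X$.

**(P3)** $p$ is the restriction of a function in $W^{s-1,\infty}(\mathbb R^d)$.

Condition (P3) adds nothing when $s=1$, and says that $p$ is Lipschitz when $s=2$. The minimax risk over $\mathcal F_s$ in squared empirical norm is of order $n^{-2s/(2s+d)}$; Appendix E recalls the lower bound. We study
$$R_n(r,\rho)=\sup_{f_0\in\mathcal F_s}\mathbb E\|\hat f-f_0\|_n^2 .$$

## 4 Exact Rates for Laplacian Smoothing

Conditions (K1), (P1) and (P2) are in force throughout this section.

**Estimation Error under Optimal Tuning.** Define $\kappa=4st/(s+2t)$ and
$$\alpha_n=\max\Big\{n^{-2s/(2s+d)},\ \Big(\frac{\log n}{n}\Big)^{\kappa/d},\ n^{-\kappa/(\kappa+d-2)}\Big\}.$$

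**Theorem 1.** *Let $d\ge1$ and $s\ge1$ be integers, let $t\ge s$, and assume (P3). Then*
$$\inf_{r>0,\ \rho\ge0}R_n(r,\rho)\asymp\alpha_n .$$
*The rate is attained at $h=\alpha_n^{1/(2s)}$ and $r=C_0\alpha_n^{1/\kappa}$, for a large constant $C_0$. It equals the minimax rate if and only if either $s=1$ and $d<4t$, or $s\ge2$ and $d\le2+4t/s$.*

Some remarks:

- For $s=t=1$, the upper bounds of Green et al. (2021) cannot be improved in $n$. In particular, their factor $(\log n)^{1/3}$ in dimension four is necessary.
- For every $s$ and $d$, a large enough integer $t$ gives a minimax optimal estimator. No eigendecomposition is required.
- The lower bound covers all radii, including those at which the graph is disconnected. It does not use (P3).

**Estimation Error under Arbitrary Tuning.** Theorem 1 follows from bounds for each choice of $(r,h)$. Let
$$\gamma=\int_{|\theta|\le1/r}\frac{d\theta}{1+|\theta|^2}\asymp\begin{cases}1,&d=1,\\ \log(1/r),&d=2,\\ r^{2-d},&d\ge3.\end{cases}$$
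For a large constant $C_0$ and a small constant $c_0$, consider the range

**(R1)** $C_0(\log n/n)^{1/d}\le r\le h\le c_0$.

**Theorem 2.** *Let $t\ge s/2$, and assume (P3) and (R1). Then*
$$R_n(r,\rho)\le C\Big[M^2h^{2s}+\frac1{nh^d}+\Big(\frac rh\Big)^{4t}+\mathbf 1\{s\ge2\}\,\frac{M^2\gamma}{n}\Big(1+\frac{h^2\gamma}{nr^4}\Big)\Big].$$

**Theorem 3.** *Let $d\ge2$, $t\ge1/2$ and $a_0>0$. If $(a_0\log n/n)^{1/d}\le r\le c_0$, then for every $\rho\ge0$,*
$$R_n(r,\rho)\ge c\min\Big\{1,\ h^{2s}+\frac1{nh^d}+\Big(\frac rh\Big)^{4t}+\frac{r^{2-d}}n\Big\},$$
*where $c$ may depend on $a_0$.*

For $d\ge3$ the two bounds match throughout (R1) when $s=1$. For $s\ge2$ they match whenever also $nr^{d+2}\ge h^2$.

Theorem 2 also gives a new guarantee for the ordinary penalty $f^\top Lf$. Take $t=1$, $s=2$, $d\le3$, $h=n^{-1/(4+d)}$ and $r=h^2$. Every term is $O(h^4)$, so ordinary Laplacian smoothing attains the minimax rate $n^{-4/(4+d)}$ over $H_0^2$.

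**The Role of the Boundary.** Without the boundary condition, no power of $L$ is optimal for any $s\ge2$.

**Theorem 4.** *Let $d\ge2$ and $t\ge1/2$, and suppose $\partial\mathcal X$ is smooth. For every $s\ge1$,*
$$\inf_{r>0,\ \rho\ge0}\ \sup_{\|f_0\|_{H^s(\mathcal X)}\le M}\mathbb E\|\hat f-f_0\|_n^2\ge c\,n^{-3/(3+d)} .$$

This parallels the boundary bias of smoothing splines (Rice and Rosenblatt, 1983).

**Overview of Analysis.** The risk at $f$ is $\mathsf B(f)+\mathsf V$, where
$$\mathsf B(f)=\mathbb E\|(I-S)f\|_n^2,\qquad \mathsf V=n^{-1}\,\mathbb E\operatorname{tr}S^2 .$$

Green et al. (2021, 2023) control the bias through $f^\top L^sf$. For $s\ge2$ this needs $r\gtrsim n^{-1/(2s-2+d)}$. When $t=s$, the term $(r/h)^{4t}$ forces $r\lesssim n^{-3/(4s+2d)}$. The two conditions are compatible only if $2s+d\le6$.

We instead apply the resolvent $\mathsf G=(h^{-2}+\mathsf L)^{-1}$ to the consistency error $\mathsf Lg-\mathcal Lg$, and exploit cancellation in the result.

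**Lemma 1.** *Assume (R1) and that $p$ is Lipschitz. There is an event $\Omega$, with $\mathbb P(\Omega^c\mid X_1)\le n^{-2}$, such that for every $g\in H^2(\mathcal X)$ vanishing within distance $6h$ of $\partial\mathcal X$,*
$$\mathbb E\big[\|\mathsf G(\mathsf Lg-\mathcal Lg)\|_n^2\,\mathbf 1_\Omega\big]\le C\|g\|_{H^2}^2\,\frac\gamma n\Big(1+\frac{h^2\gamma}{nr^4}\Big).$$

The proof builds a corrector. This idea comes from stochastic homogenization; see Armstrong and Venkatraman (2023) for point clouds. Measuring the consistency error in a graph $H^{-1}$ norm follows García Trillos, Li and Venkatraman (2025). A term of the form $r^{2-d}/n$ appears, up to logarithms, in the upper bounds of Rosa and Rousseau (2024), who take $r$ within logarithmic factors of the bandwidth. Here $r$ must be polynomially smaller than $h$.

The lower bounds rest on two further lemmas. Define
$$F_\ell(g)=\min_{v\in\mathbb R^n}\big\{\|v-g\|_n^2+\ell^2\mathcal E_n(v)\big\}=\big\langle g,\ \ell^2\mathsf L(I+\ell^2\mathsf L)^{-1}g\big\rangle_n .$$

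**Lemma 2.** *Let $d\ge2$, $\ell\ge r$ and $nr^d\ge C$. Suppose $\mathcal X$ contains $N$ disjoint boxes congruent to $[0,3\ell]\times[0,\ell]^{d-1}$. Suppose that, in each box, the infimum of $g$ on the first third exceeds its supremum on the last third by at least $\beta>0$. Then $\mathbb EF_\ell(g)\ge c\beta^2N\ell^d$.*

**Lemma 3.** *Let $k\ge2$ be an integer, and let $f\in C_c^\infty(\mathcal X)$ equal the first coordinate function on some ball. If $r\le c_0$ and $nr^d\ge C$, then $\mathbb E\|(r^2\mathsf L)^kf\|_n^2\ge c\,r^{2-d}/n$.*

## 5 Manifold Adaptivity

We now replace (P1)–(P3) by the following condition.

**(P4)** $\mathcal X$ is a compact, connected, smooth $m$-dimensional submanifold of $\mathbb R^d$ without boundary. The density of $P$ with respect to volume lies in $W^{s-1,\infty}(\mathcal X)$ and is bounded away from zero.

The graph still uses Euclidean distances, and $\mathcal F_s$ is now the full ball of radius $M$ in $H^s(\mathcal X)$.

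**Theorem 5.** *Under (K1) and (P4), Theorems 1–3 hold with $m$ in place of $d$ throughout, provided that in Theorem 2 we also require $r\ge h^2$ when $s\ge2$.*

Thus, for $s\ge2$, the penalty $f^\top L^sf$ is minimax optimal over $H^s(\mathcal X)$ exactly when $m\le6$. Larger powers attain the minimax rate for all $s$ and $m$, with no logarithmic loss and without the restriction $s\le3$ of Green et al. (2023).

## 6 Discussion

Theorems 1 and 5 give the exact estimation rate of (1) for all $t\ge s$, and Theorem 4 accounts for the boundary condition. Several matters are not covered. Our lower bounds allow $(r,\rho)$ to depend on $n$, $P$ and $M$, but not on the data. We do not prove a matching upper bound for Theorem 4, and that theorem omits $d=1$. Testing and out-of-sample error are not treated.

## Appendix A Preliminaries

We repeatedly use $w\le Cr^{-d-2}$, $\int w(x,y)\,dP(y)\le Cr^{-2}$ and $r^{2-d}\le C\gamma$. For $g\in H^1(\mathcal X)$ we also have
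$$\mathbb E\,\mathcal E_n(g)=\mathcal E(g)\le C\|g\|_{H^1}^2,\qquad \|g\|^2_{L^2(B(z,r)\cap\mathcal X)}\le Cr^d\gamma\|g\|_{H^1}^2. \tag{2}$$
To see this, extend $g$ to $H^1(\mathbb R^d)$. The first bound follows from $\|g(\cdot+y)-g\|_{L^2}\le|y|\,\|\nabla g\|_{L^2}$. For the second, split $g$ at frequency $1/r$. By Cauchy–Schwarz, the low part is uniformly bounded by $C\sqrt\gamma\|g\|_{H^1}$. The high part has $L^2$ norm at most $r\|g\|_{H^1}$.

**Cells.** Take a maximal $r/8$-separated set $\{z_a\}\subset\mathcal X$, with Voronoi cells $V_a$. By (P1) and (P2), $P(V_a)\asymp r^d$. Write $a\sim b$ if $|z_a-z_b|\le3r/4$. In that case any two points of $V_a\cup V_b$ are within distance $r$. Each cell has boundedly many neighbors.

Let $\Omega$ be the event that every $V_a$ contains between $nP(V_a)/2$ and $2nP(V_a)$ design points. Under (R1), Chernoff's bound gives $\mathbb P(\Omega^c\mid X_1)\le n^{-2}$.

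Let $\mathcal V$ be the deterministic Hilbert space of functions $q$ that are constant on cells, with
$$\|q\|_{\mathcal V}^2=D(q)+r^d\sum_aq_a^2,\qquad D(q)=r^{d-2}\sum_{a\sim b}(q_a-q_b)^2 .$$
For $v\in\mathbb R^n$, let $\bar v\in\mathcal V$ consist of the averages of $v$ over the design points in each cell. The next lemma uses the discretization method of Burago et al. (2014). Part (c) corresponds to Lemma 2 of Green et al. (2021).

**Lemma 4.**

*(a) For all $x\in\mathcal X$ and $q\in\mathcal V$, $|q(x)|^2\le C\gamma\|q\|_{\mathcal V}^2$.*

*(b) On $\Omega$, $\|v-\bar v\|_n^2\le Cr^2\mathcal E_n(v)$ and $\|\bar v\|_{\mathcal V}^2\le C(\mathcal E_n(v)+\|v\|_n^2)$ for all $v$.*

*(c) On $\Omega$, $\lambda_k\ge c\min\{k^{2/d},r^{-2}\}$ for all $k\ge2$.*

*Proof.* Normalize the functions $(r/4-|x-z_a|)_+$ to a partition of unity $\{\psi_a\}$ on $\mathcal X$. Each $\psi_a$ is $C/r$-Lipschitz. Put $\mathcal Iq=\sum_aq_a\psi_a$. On $V_a$ we have $\mathcal Iq-q_a=\sum_{b\sim a}(q_b-q_a)\psi_b$, so
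$$\|\nabla\mathcal Iq\|_{L^2}^2+r^{-2}\|\mathcal Iq-q\|_{L^2}^2\le CD(q). \tag{3}$$
Applying (2) to $\mathcal Iq$ gives $r^dq_a^2\le C(r^d\gamma+r^2)\|q\|_{\mathcal V}^2$, which proves (a).

On $\Omega$, each cell has order $nr^d$ points, and points in equal or neighboring cells are joined with weight $w_{ij}\ge cr^{-d-2}$. Writing within-cell variances as averages of squared differences gives the first bound in (b). Jensen's inequality gives $D(\bar v)\le C\mathcal E_n(v)$ and $r^d\sum_a\bar v_a^2\le C\|v\|_n^2$, which is the second.

For (c), choose $v\ne0$ in the span of the first $k$ eigenvectors such that $\mathcal I\bar v$ is orthogonal to the first $k-1$ Neumann eigenfunctions of $\mathcal X$. By Weyl's law, the $k$th Neumann eigenvalue is at least $ck^{2/d}$. Hence (3) and (b) yield
$$\|v\|_n^2\le C\|\mathcal I\bar v\|_{L^2}^2+Cr^2\mathcal E_n(v)\le C(k^{-2/d}+r^2)\lambda_k\|v\|_n^2 .\qquad\square$$

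**Lemma 5.** *Assume (P3), and let $0\le k\le s-2$. If $g\in H^{k+2}(\mathcal X)$ vanishes within distance $2r$ of $\partial\mathcal X$, then $\|\mathcal Lg\|_{H^k}\le C\|g\|_{H^{k+2}}$.*

*Proof.* Extend $g$ by zero. By symmetry in $z$,
$$\begin{aligned}\mathcal Lg(x)=r^{-2}\int K(|z|)\Big[&\tfrac12p(x)\big(2g(x)-g(x+rz)-g(x-rz)\big)\\&+\big(g(x)-g(x+rz)\big)\big(p(x+rz)-p(x)\big)\Big]dz .\end{aligned}$$
The second and first differences of $g$ have $H^k$ norms at most $Cr^2\|g\|_{H^{k+2}}$ and $Cr\|g\|_{H^{k+1}}$. The difference of $p$ has $W^{k,\infty}$ norm at most $Cr$. Leibniz's rule finishes the proof. $\square$

## Appendix B The corrector estimate

This appendix proves Lemma 1. Put $\mathcal G=(h^{-2}+\mathcal L)^{-1}$ on $L^2(P)$, and
$$\phi_z(x)=w(x,z)\big(g(x)-g(z)\big).$$
Then $\int\phi_z\,dP(z)=\mathcal Lg$ and $\langle\phi_z,1\rangle_P=-\mathcal Lg(z)$.

### B.1 The effect of one design point

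We first show that
$$\int\|\mathcal G\phi_z\|_P^2\,dP(z)\le C\gamma\|g\|_{H^2}^2. \tag{4}$$
If $\phi_z\ne0$, then $B(z,4h)\subset\mathcal X$. Fix such a $z$, and let $v=\mathcal G\psi$ with $\|\psi\|_P\le1$. By the spectral theorem,
$$\|v\|_P\le h^2,\qquad\|\mathcal Lv\|_P\le1,\qquad\mathcal E(v)\le h^2 .$$

Let $\chi$ be a smooth cutoff at scale $h$, equal to one on $B(z,h)$ and supported in $B(z,2h)$. Let $\Delta_ru(x)=\int_{\mathbb R^d}w(x,y)(u(x)-u(y))\,dy$. The function $\Delta_r(\chi v)$ vanishes outside $B(z,3h)$, and inside this ball
$$\Delta_r(\chi v)(x)=v(x)\Delta_r\chi(x)+\int w(x,y)\chi(y)\big(v(x)-v(y)\big)\,dy. \tag{5}$$
Here $|\Delta_r\chi|\le Ch^{-2}$. Since $p$ is Lipschitz, $\chi(y)=\chi(x)p(y)/p(x)+O(r/h)$ for $|x-y|\le r$. Cauchy–Schwarz therefore gives
$$\|\Delta_r(\chi v)\|_{L^2}\le C\big(h^{-2}\|v\|_P+\|\mathcal Lv\|_P+h^{-1}\mathcal E(v)^{1/2}\big)\le C .$$

By (K1), the Fourier symbol of $\Delta_r$ is comparable to $\min\{|\theta|^2,r^{-2}\}$. Splitting at frequency $1/r$, we get $\chi v=v_1+v_2$ with $\|v_1\|_{H^2}\le C$ and $\|v_2\|_{L^2}\le Cr^2$. As $v_1$ is band-limited, $\|v_1\|_\infty+\|\nabla v_1\|_\infty\le C\sqrt\gamma$.

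The function $\phi_z$ is supported in $B(z,r)$, where $\chi=1$. Hence
$$\begin{aligned}|\langle\mathcal G\phi_z,\psi\rangle_P|&=\big|\langle\phi_z,v_1-v_1(z)\rangle_P+\langle\phi_z,v_2\rangle_P-v_1(z)\mathcal Lg(z)\big|\\&\le C\sqrt\gamma\,\big(r^{1+d/2}\|\phi_z\|_P+|\mathcal Lg(z)|\big).\end{aligned}$$
Take the supremum over $\psi$, square, and integrate in $z$. Since $\int\|\phi_z\|_P^2\,dP(z)\le Cr^{-d-2}\mathcal E(g)$, the bound (4) follows from (2) and Lemma 5 with $k=0$.

### B.2 An exact decomposition

Set $U_z=\mathcal G(\phi_z-\mathcal Lg)$. Then $\int U_z\,dP(z)=0$, and by (4),
$$\Lambda:=\int\|U_z\|_P^2\,dP(z)\le C\gamma\|g\|_{H^2}^2 .$$
Write $U_{ki}=U_{X_k}(X_i)$ and $\xi=\mathsf Lg-\mathcal Lg$. By construction,
$$\xi_i=\frac1{n-1}\sum_{k\ne i}\big((h^{-2}+\mathcal L)U_{X_k}\big)(X_i).$$
Define the corrector $u$ and two remainders by
$$u_i=\frac{1}{n-2}\sum_{k\ne i}U_{ki},\qquad \zeta_i=\frac{\sum_{j\ne i}w_{ij}(U_{ji}-U_{ij})}{(n-1)(n-2)},\qquad \eta_i=\frac{\sum_{j,k}H(X_i,X_j,X_k)}{(n-1)(n-2)} .$$
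In the last sum $i,j,k$ are distinct, and
$$H(x,y,z)=w(x,y)\big(U_z(x)-U_z(y)\big)-\mathcal LU_z(x).$$
We have $(n-2)(u_i-u_j)=U_{ji}-U_{ij}+\sum_{k\ne i,j}(U_{ki}-U_{kj})$. Substituting this into $\mathsf Lu$ gives
$$\xi=\Big(\mathsf L+\frac{n-2}{n-1}h^{-2}\Big)u-\zeta-\eta .$$

Let $\|b\|_{-1}=\sup\{\langle b,v\rangle_n:\mathcal E_n(v)+\|v\|_n^2\le1\}$. Because $(h^{-2}+\lambda)^{-2}\le h^2(1+\lambda)^{-1}$ for $h\le1$,
$$\|\mathsf G\xi\|_n\le\|u\|_n+h\|\zeta\|_{-1}+h\|\eta\|_{-1}. \tag{6}$$

### B.3 Bounds on the three terms

*The corrector.* Given $X_i$, the summands of $u_i$ are independent and centered. So $\mathbb E\|u\|_n^2\le C\Lambda/n$.

*The first remainder.* By antisymmetry,
$$\langle\zeta,v\rangle_n=\frac{\sum_{i\ne j}w_{ij}U_{ji}(v_i-v_j)}{n(n-1)(n-2)} .$$
Cauchy–Schwarz gives
$$\mathbb E\|\zeta\|_{-1}^2\le Cn^{-4}\sum_{i\ne j}\mathbb E\big[w_{ij}U_{ji}^2\big]\le Cn^{-2}r^{-d-2}\Lambda .$$

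*The second remainder.* The kernel $H$ is centered in $y$ and in $z$, and $\mathbb EH^2\le Cr^{-d-4}\Lambda$. Terms with different index sets $\{j,k\}$ are orthogonal, so $\mathbb E\|\eta\|_n^2\le Cn^{-2}r^{-d-4}\Lambda$.

Let $\delta_x\in\mathcal V^*$ be evaluation at $x$, and let $T=n^{-1}\sum_i\eta_i\delta_{X_i}$. Then $\langle\eta,v\rangle_n=\langle\eta,v-\bar v\rangle_n+T(\bar v)$. By Lemma 4(b), on $\Omega$,
$$\|\eta\|_{-1}\le Cr\|\eta\|_n+C\|T\|_{\mathcal V^*}.$$

Now $T$ is a $\mathcal V^*$-valued U-statistic with kernel $H(x,y,z)\delta_x$. Write this kernel as $J(y,z)+J'(x,y,z)$, where $J=\int H(x,y,z)\delta_x\,dP(x)$. Both $J$ and $J'$ are centered in each of their arguments. Lemma 4(a) gives $\|\delta_x\|_{\mathcal V^*}^2\le C\gamma$, so orthogonality yields
$$\mathbb E\|T\|_{\mathcal V^*}^2\le Cn^{-2}\,\mathbb E\|J\|_{\mathcal V^*}^2+Cn^{-3}\gamma\,\mathbb EH^2 .$$
The function $J$ is obtained by centering $\int w(x,y)(U_z(x)-U_z(y))\delta_x\,dP(x)$ in $y$. Therefore
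$$\mathbb E\|J\|_{\mathcal V^*}^2\le C\gamma\iint\Big(\int w(x,y)\big(|U_z(x)|+|U_z(y)|\big)\,dP(x)\Big)^2dP(y)\,dP(z)\le C\gamma r^{-4}\Lambda .$$

Since $nr^d\ge1$ and $r^{-d-2}\le C\gamma r^{-4}$, we have shown
$$\mathbb E\big[(\|\zeta\|_{-1}^2+\|\eta\|_{-1}^2)\mathbf 1_\Omega\big]\le C\gamma n^{-2}r^{-4}\Lambda .$$
Inserting these bounds in (6) proves Lemma 1. $\square$

## Appendix C Lower bounds on graph functionals

**Proof of Lemma 2.** Take $\beta=1$ by scaling. Put $\nu=\lceil4d\ell/r\rceil$, and divide each box into cubes of side $\ell/\nu\asymp r$. Points in cubes sharing a face are within distance $r/2$.

Call a cube *good* if it contains at least $\mu=np_{\min}(\ell/\nu)^d/2$ design points, and *bad* otherwise. Applying Chernoff's bound to their union shows that $k$ specified cubes are all bad with probability at most $e^{-k\mu/4}$.

Each box splits into $\nu^{d-2}$ planar arrays of $3\nu\times\nu$ cubes. We claim that, with probability at least $1/2$, a given array has at least $\nu/2$ disjoint lengthwise crossings by face-adjacent good cubes. The argument is standard in percolation (Kesten, 1982).

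If the claim's event fails, Menger's theorem gives fewer than $\nu/2$ good cubes whose removal destroys all such crossings. By planar duality, there is then a self-avoiding widthwise crossing, with diagonal steps allowed, that contains fewer than $\nu/2$ good cubes. It has $k\ge\nu$ cubes, at least half of them bad. A union bound shows that this has probability at most
$$\sum_{k\ge\nu}3\nu\,8^k2^ke^{-k\mu/8},$$
which is at most $1/2$ once $\mu$ exceeds an absolute constant. This proves the claim.

The array has $3\nu^2$ cubes. So on the claim's event, at least $\nu/4$ of the crossings have at most $12\nu$ cubes. Fix one of these. Let $v\in\mathbb R^n$, and let $v_a,g_a$ denote sample averages over cube $a$. Let $b$ be the supremum of $g$ on the last third of the box. At least one of the following holds:

- $v_a\le b+2/3$ on all cubes of the crossing in the first third;
- $v_a\ge b+1/3$ on all its cubes in the last third;
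- $v_a$ varies by at least $1/3$ along the crossing.

The crossing has at least $\nu$ cubes in each third. So in every case, summing along it,
$$\sum_a(v_a-g_a)^2+\nu^2\sum_{a,a'\text{ consecutive}}(v_a-v_{a'})^2\ge\nu/108 .$$
By Jensen's inequality, $\|v-g\|_n^2+\ell^2\mathcal E_n(v)$ is at least $cr^d$ times the sum of the left side over all these crossings in all arrays. Hence $\mathbb EF_\ell(g)\ge cr^dN\nu^{d-2}\nu^2\ge cN\ell^d$. $\square$

**Proof of Lemma 3.** It suffices to bound $\mathbb E(\mathsf L^kf)_1^2$ from below. Condition on $X_1=x$, where $x$ lies in the concentric ball of half the radius. Condition also on the indices and positions of the design points in $B=\bar B(x,(k-1)r)$. The other points are then i.i.d. from $P(\cdot\mid B^c)$.

The numbers $\pi_l=(\mathsf L^{k-1})_{1l}$ are determined by this conditioning, and vanish when $X_l\notin B$. Consequently
$$(\mathsf L^kf)_1=\text{const}+\frac1{n-1}\sum_{j:X_j\notin B}\Psi(X_j),\qquad \Psi(y)=\sum_l\pi_l\,w(X_l,y)\big(f(X_l)-f(y)\big).$$

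Let $e_1$ be the first coordinate vector, let $\tau=1/(12k)$, and put
$$B_j=B\big(x+j(1-3\tau)re_1,\ \tau r\big),\qquad 1\le j\le k .$$
Points in consecutive balls are within distance $r$, as are $x$ and the points of $B_1$. Also $B_1,\dots,B_{k-1}\subset B$. With probability at least $1/2$, each of these $k-1$ balls contains at least $cnr^d$ design points, and at least $n/2$ points lie outside $B$. Assume that this occurs.

If $y\in B_k$, then $\langle y-x,e_1\rangle\ge(k-1/3)r$. So each $l$ contributing to $\Psi(y)$ satisfies
$$|X_l-x|>(k-2)r,\qquad f(y)-f(X_l)\ge2r/3 .$$
The first inequality means that $\pi_l$ is a sum of products of $k-1$ off-diagonal entries of $\mathsf L$. Thus all terms in $\Psi(y)$ have the same sign. Keeping only the paths through $B_1,\dots,B_{k-1}$ gives
$$|\Psi(y)|\ge c\,r^{-2(k-1)}\cdot r^{-d-2}\cdot r=c\,r^{1-2k-d}\qquad(y\in B_k).$$

Finally, $\Psi$ vanishes outside $\bar B(x,kr)$, hence on a set of conditional probability at least $1/2$. So its variance is at least half its second moment. The conditional variance of $(\mathsf L^kf)_1$ is therefore at least $cn^{-1}r^d\,r^{2(1-2k-d)}$. Multiplying by $r^{4k}$ proves the lemma. $\square$

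## Appendix D Graph functionals on a manifold

Assume (P4), and replace $d$ by $m$ in all normalizations. The bounds (2) follow from a partition of unity and bi-Lipschitz charts. Lemma 4 then has the same proof, using Weyl's law on a closed manifold. The remaining lemmas need the following changes.

**Lemma 5.** By a partition of unity, suppose $g$ is supported in a small chart with parametrization $\iota$. We can write
$$|\iota(x)-\iota(y)|^2=(y-x)^\top A(x,y)(y-x),$$
with $A$ smooth and positive definite near the diagonal. The relation $\theta=A(x,y)^{1/2}(y-x)$ has a smooth local inverse $y=\Theta(x,\theta)$, with $\Theta(x,0)=x$. Changing variables gives
$$\mathcal Lg(x)=r^{-2}\int K(|z|)\big(g(x)-g(\Theta(x,rz))\big)\,\tilde p(x,rz)\,dz,$$
where $\tilde p$ is $p\circ\Theta$ times a smooth Jacobian.

Split off $\tilde p(x,0)$ and symmetrize that term in $z$, as before. The maps $\Theta(\cdot,\theta)$ form a smooth family of diffeomorphisms. Taylor's formula in $\theta$ therefore gives the same three difference bounds.

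**Lemma 1, when $r\ge h^2$.** Only Section B.1 changes. Represent $\mathcal X$ near $z$ as a graph over its tangent space, and absorb the volume factor into $p$. For coordinates $|x|,|y|\le4h$,
$$|x-y|\le|\iota(x)-\iota(y)|\le(1+Ch^2)|x-y| .$$
Define $\Delta_r$ using the flat kernel $w^0(x,y)=r^{-m-2}K(|x-y|/r)$. Monotonicity of $K$ gives $\int|w^0-w|\,dy\le Ch^2r^{-2}$.

By Schur's test, replacing $w^0$ by $w$ in the integral in (5) costs at most $Ch^2r^{-2}\|v\|_P\le Ch^4r^{-2}\le C$ in $L^2$. The rest of the proof is unchanged.

**Lemmas 2 and 3.** In Lemma 2, take the boxes in a chart of distortion at most two.

In Lemma 3, choose ambient coordinates so that $e_1$ is tangent to $\mathcal X$ at a point $x_0$. Let $f$ equal the first coordinate near $x_0$. For $x$ in a small fixed neighborhood of $x_0$ and $r\le c_0$, the manifold passes within $\tau r/2$ of the center of each $B_j$. Thus $P(B_j)\ge cr^m$, and the proof applies as written.

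## Appendix E Proofs of main results

On the eigenspace of $\lambda$, the matrix $I-S$ acts as $x^t/(1+x^t)$, where $x=h^2\lambda$. This lies between $\frac12\min\{1,x\}^t$ and $\min\{1,x\}^t$. In particular, for $t\ge1/2$,
$$\|(I-S)v\|_n^2\le h^2\mathcal E_n(v). \tag{7}$$
We write $\mathsf Q=\mathsf G\mathsf L=I-(I+h^2\mathsf L)^{-1}$, which acts as $x/(1+x)$.

### E.1 Upper bounds

**Proof of Theorem 2.** *Variance.* By Lemma 4(c),
$$\mathsf V\le\frac C{nh^d}+\frac Cn\sum_{h^{-d}<k\le r^{-d}}(hk^{1/d})^{-4t}+C\Big(\frac rh\Big)^{4t}+n^{-2}.$$
If $4t>d$, the sum is at most $Ch^{-d}$. Otherwise each summand is at most $(r/h)^{4t}/(kr^d)$. The middle term is then at most $C(r/h)^{4t}\log n/(nr^d)$, and so at most $C(r/h)^{4t}$ by (R1). In both cases $\mathsf V\le C/(nh^d)+C(r/h)^{4t}$.

*Bias for $s=1$.* By (7) and (2), $\mathsf B(f)\le CM^2h^2$.

*Bias for $s\ge2$.* We use Hardy's inequality on a bounded Lipschitz domain (Grisvard, 1985, Theorem 1.4.4.4). It states that, for $f\in H_0^s(\mathcal X)$ and $0\le j\le s$,
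$$\big\|\operatorname{dist}(\cdot,\partial\mathcal X)^{j-s}\,\nabla^jf\big\|_{L^2}\le C\|f\|_{H^s}.$$
Multiplying $f\in\mathcal F_s$ by a smooth cutoff at scale $h$ thus gives a function $g_0$ that vanishes within $(6+s)h$ of the boundary and satisfies
$$\|f-g_0\|_{L^2}\le CMh^s,\qquad\|g_0\|_{H^s}\le CM .$$
The difference $f-g_0$ contributes at most $CM^2h^{2s}$ to the bias.

Put $k=\lfloor s/2\rfloor$ and $g_j=\mathcal L^jg_0$ for $j\le k$. Each $g_j$ vanishes within $6h$ of the boundary, and $\|g_j\|_{H^{s-2j}}\le CM$ by Lemma 5.

Since $t\ge s/2$, we have $\|(I-S)g_0\|_n\le C\|\mathsf Q^{s/2}g_0\|_n$. Also
$$\mathsf Qg_j=\mathsf G(\mathsf Lg_j-\mathcal Lg_j)+\mathsf Gg_{j+1}.$$
The matrices $\mathsf Q$ and $\mathsf G$ commute, with $\|\mathsf Q\|\le1$ and $\|\mathsf G\|\le h^2$. Iterating the last identity gives
$$\|\mathsf Q^{s/2}g_0\|_n\le\sum_{j<k}h^{2j}\|\mathsf G(\mathsf Lg_j-\mathcal Lg_j)\|_n+h^{2k}\|\mathsf Q^{s/2-k}g_k\|_n .$$
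The last term has second moment at most $CM^2h^{2s}$. For even $s$ this is immediate. For odd $s$ it follows from $\|\mathsf Q^{1/2}g_k\|_n^2\le h^2\mathcal E_n(g_k)$ and (2).

On $\Omega$, Lemma 1 bounds the remaining terms. The complement contributes at most $\mathbb E[\|g_0\|_n^2\mathbf 1_{\Omega^c}]\le CM^2n^{-2}$. $\square$

### E.2 Lower bounds

Put $k=\lceil t\rceil+1$. Let $\Omega'$ be the event that $\max_i\mathsf L_{ii}\le Ar^{-2}$. If $nr^d\ge a_0\log n$, Chernoff's bound allows us to choose the constant $A$ so that $\mathbb P(\Omega'^c)\le n^{-2k-2}$.

**Proof of Theorem 3.** There are four steps.

*(i) $\mathsf V\ge c\min\{1,(r/h)^{4t}\}$.* We have $\mathbb E\operatorname{tr}\mathsf L\le Cnr^{-2}$. By Markov's inequality, the expected number of eigenvalues below $2Cr^{-2}$ is at least $n/2$, which gives the bound. This settles the case $h\le r$, so assume $h>r$ from now on.

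*(ii) $\mathsf V\ge c/(nh^d)$.* Let $\ell=A'h$, with $A'$ a large constant. If $\ell$ exceeds a small constant, use $\mathsf V\ge1/n$.

Otherwise take $c\ell^{-d}$ disjoint balls $B(x_j,\ell)\subset\mathcal X$, and let $\psi_j=(1-|x-x_j|/\ell)_+$. By Chernoff's bound, Markov's inequality and (2), each $\psi_j$ satisfies $\|\psi_j\|_n^2\ge c\ell^d$ and $\mathcal E_n(\psi_j)\le C\ell^{d-2}$ with probability at least $1/2$. In that case (7) gives $\|S\psi_j\|_n\ge\|\psi_j\|_n/2$, provided $A'$ is large. The $\psi_j$ are orthogonal, so $\mathbb E\operatorname{tr}S^2\ge c\ell^{-d}$.

*(iii) $\sup_{\mathcal F_s}\mathsf B\ge c\min\{h,1\}^{2s}$.* Let $\ell=\min\{h,c_1\}$, for a small constant $c_1\ge c_0$. Place $N\asymp\ell^{-d}$ boxes as in Lemma 2, at distance at least $\ell$ from each other and from the boundary. Choose $g\in C_c^\infty(\mathcal X)$ with $0\le g\le1$ and $\|g\|_{H^s}\le C\ell^{-s}$, equal to one on each first third and zero on each last third.

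Lemma 2 gives $\mathbb EF_\ell(g)\ge c$. Splitting the spectrum at $\ell^2\lambda=\tau$ gives
$$F_\ell(g)\le\tau+C_\tau\|(I-S)g\|_n^2 .$$
Taking $\tau=c/2$ shows that $\mathsf B(g)$ is bounded below by a constant. It remains to multiply $g$ by a small multiple of $\ell^s$, which places it in $\mathcal F_s$.

*(iv) $\sup_{\mathcal F_s}\mathsf B\ge cr^{2-d}/n$.* On $\Omega'$ all eigenvalues are at most $2Ar^{-2}$. Since $h>r$, it follows that $\|(I-S)f\|_n\ge c\|(r^2\mathsf L)^kf\|_n$ on $\Omega'$.

Moreover, $\|r^2\mathsf L\|\le Cr^{-d}\le Cn$ always. For $f$ as in Lemma 3 we obtain $\mathsf B(f)\ge cr^{2-d}/n-Cn^{-2}$. The last term is negligible because $d\ge2$. A fixed multiple of $f$ lies in $\mathcal F_s$. $\square$

**Radii outside the range of Theorem 3.** Each isolated vertex contributes one to $\operatorname{tr}S^2$. So if $nr^d\le a_0\log n$, then
$$\mathsf V\ge(1-Cr^d)^{n-1}\ge n^{-2Ca_0}. \tag{8}$$

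If $r>c_0$ and $d\ge2$, use $c_0^{d+2}$ in place of $r^{d+2}$ in the definitions of $w$ and $h$. Then $w$ is bounded above, and is bounded below at distances at most $c_0$. Steps (i) and (iii) use nothing else, so they hold with $c_0$ in place of $r$. They give
$$R_n(r,\rho)\ge c\qquad(r>c_0). \tag{9}$$

**The minimax lower bound.** We recall Assouad's argument. Let $\ell=n^{-1/(2s+d)}$. Take $N\asymp\ell^{-d}$ disjointly supported smooth bumps $\psi_j$, of width $\ell$ and height $c\ell^s$, so that every sum $\sum_j\pm\psi_j$ lies in $\mathcal F_s$.

Put $\sigma_j^2=\sum_i\psi_j(X_i)^2$. With probability at least $1/2$, this lies between two positive constants. Under independent uniform signs, every estimator has conditional Bayes risk at least
$$n^{-1}\sum_j\sigma_j^2\,\mathbb P\big(N(0,1)>\sigma_j\mid\sigma_j\big).$$
The expectation of this quantity is at least $cN/n\asymp n^{-2s/(2s+d)}$.

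**Proof of Theorem 4.** Choose $a_0$ small. By (8), (9) and Theorem 3, we may assume
$$nr^d\ge a_0\log n,\qquad h\le c_1,\qquad r\le\ell/2,\qquad\text{where }\ell=\tau h .$$
Here $c_1$ and $\tau$ are small constants, and $\tau$ is chosen below. We will find a fixed smooth $f$ with $\mathsf B(f)\ge ch^3$. Together with step (ii), this gives risk at least $c(h^3+1/(nh^d))\ge cn^{-3/(3+d)}$, after rescaling $f$ into the Sobolev ball.

Let $f\in C^\infty(\overline{\mathcal X})$ be positive in $\mathcal X$, and equal to $\operatorname{dist}(\cdot,\partial\mathcal X)$ near the boundary. Put $b=\mathsf Q^kf$ and $u=f-b$. Then
$$\|b\|_n\le2\|(I-S)f\|_n,\qquad\mathsf Lu=h^{-2}(\mathsf Q+\dots+\mathsf Q^k)f .$$

We localize with an exponential weight, as in Combes and Thomas (1973). Let $\omega=\exp(-\sigma f/h)$, where $\sigma\in(0,1]$. For every vector $y$,
$$(y_i-y_j)(\omega_i^2y_i-\omega_j^2y_j)=(\omega_iy_i-\omega_jy_j)^2-(\omega_i-\omega_j)^2y_iy_j .$$
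Along edges, $(\omega_i-\omega_j)^2\le C\sigma^2(r/h)^2\omega_i\omega_j$. So for a small constant $\sigma$, on $\Omega'$,
$$\mathcal E_n(\omega y)\le\langle\mathsf Ly,\omega^2y\rangle_n+\tfrac12h^{-2}\|\omega y\|_n^2. \tag{10}$$
Taking $y=(I+h^2\mathsf L)^{-1}v$ in (10) gives $\|\omega y\|_n\le2\|\omega v\|_n$. Hence $\|\omega\mathsf Qv\|_n\le3\|\omega v\|_n$ for every $v$, and so
$$\|\omega\mathsf Lu\|_n\le Ch^{-2}\|\omega f\|_n\quad\text{on }\Omega' .$$

Now take $y=(\ell-u)_+$. Wherever $y_i>0$, we have $(\mathsf Ly)_i\le-(\mathsf Lu)_i$. By (10), on $\Omega'$,
$$\ell^2\mathcal E_n(\omega y)\le C\tau^2\|\omega f\|_n\|y\|_n+\tau^2\|y\|_n^2\le C\sqrt\tau\,\big(\tau^3\|\omega f\|_n^2+\|y\|_n^2\big).$$

Put $g=\omega\cdot(\ell-f)_+$. Then $\|\omega y-g\|_n\le\|b\|_n$ and $\|y\|_n\le\|(\ell-f)_+\|_n+\|b\|_n$. Since $P(f\le x)\le Cx$ for all $x>0$, we also have $\mathbb E\|\omega f\|_n^2\le Ch^3$ and $\mathbb E\|(\ell-f)_+\|_n^2\le C\ell^3$.

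Use $\omega y$ as a competitor in $F_\ell(g)$ on $\Omega'$, and use $F_\ell(g)\le\ell^2$ on the complement. This gives
$$\mathbb EF_\ell(g)\le C\,\mathbb E\|b\|_n^2+C(\sqrt\tau+n^{-1})\ell^3,$$
with $C$ independent of $\tau$.

For a bound in the other direction, place $c\ell^{1-d}$ disjoint boxes of width $\ell/2$ along inward normals, running from depth $\ell/4$ to depth $7\ell/4$. As the boundary is smooth, $g\ge c\ell$ on each first third and $g=0$ on each last third. Lemma 2 gives $\mathbb EF_\ell(g)\ge\mathbb EF_{\ell/2}(g)\ge c\ell^3$, with $c$ independent of $\tau$.

For a small fixed $\tau$, the two bounds imply $\mathbb E\|b\|_n^2\ge c\ell^3$. Hence $\mathsf B(f)\ge ch^3$. $\square$

### E.3 Optimal tuning

**Proof of Theorem 1.** Note that $1/\kappa=1/(2s)+1/(4t)$.

*Upper bound.* The stated tuning satisfies (R1). By the definition of $\alpha_n$, each of $h^{2s}$, $1/(nh^d)$, $(r/h)^{4t}$ and $\gamma/n$ is $O(\alpha_n)$. For $s\ge2$, the remaining term in Theorem 2 satisfies
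$$\frac{h^2\gamma^2}{n^2r^4}\le C\alpha_n^{2+1/s-4/\kappa}=C\alpha_n^{2-1/s-1/t}\le C\alpha_n,$$
because $s,t\ge2$.

*Lower bound.* For $d=1$, $\alpha_n$ is the minimax rate, so let $d\ge2$. With $a_0$ small, (8) and (9) dispose of all radii outside the range of Theorem 3. Within that range, the inequalities
$$h^{2s}+\frac1{nh^d}\ge cn^{-2s/(2s+d)},\qquad h^{2s}+\Big(\frac rh\Big)^{4t}\ge r^\kappa,$$
$$r^\kappa\ge c\Big(\frac{\log n}n\Big)^{\kappa/d},\qquad r^\kappa+\frac{r^{2-d}}n\ge n^{-\kappa/(\kappa+d-2)}$$
show that $R_n(r,\rho)\ge c\alpha_n$.

*Comparison with the minimax rate.* If $s=1$, then $\kappa<2$, and the second entry of $\alpha_n$ dominates the third. It is at most the order of the first entry exactly when $\kappa/d>2/(2+d)$, that is, when $d<4t$.

If $s\ge2$, then $\kappa>2$, and the third entry dominates the second. It is at most the first entry exactly when $(d-2)/\kappa\le d/(2s)$, that is, when $d\le2+4t/s$. $\square$

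**Proof of Theorem 5.** Repeat the proofs of Theorems 1–3 with the lemmas of Appendix D. No boundary cutoff is needed, so $g_0=f$ in Section E.1. The balls, boxes and bumps of Section E.2 are placed in a single chart. Finally, the tuning of Theorem 1 satisfies $r\ge h^2$, because $\kappa\ge s$. $\square$
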